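\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Proximal and Descent Iterations without\\ Nonexpansiveness or Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for proximal algorithms usually rest on nonexpansiveness or on an
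error bound. We show that convex minimization in finite dimensions needs neither. If the
steps of a descent method are comparable to the distance to the next sublevel set, and a
minimizer exists, then the iterates have finite length. This holds in every
finite-dimensional normed space and, for bounded sequences, on Riemannian and Finsler
manifolds of any curvature. In particular, for convex functions the
Kurdyka--{\L}ojasiewicz hypothesis can be removed from the convergence theorem of
Attouch, Bolte and Svaiter. Convergence follows for the $p$-proximal point algorithm,
cyclic proximal coordinate descent, and forward-backward splitting with arbitrarily
varying, uniformly bounded metrics. We also determine what is lost outside Euclidean
geometry. For every smooth, strongly convex, non-Euclidean norm in dimension at least
three, averages and twofold compositions of proximal mappings converge whenever they have
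a fixed point, longer compositions can diverge despite linear metric subregularity, and
the gradient flow of a $C^{1,\alpha}$ convex function need not be unique.
\end{abstract}

{\small\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 90C25, 47H09, 65K05. Secondary 52A41, 34A12, 46C15, 53C60.}

\section{Introduction}
This paper concerns proximal algorithms in geometries where proximal mappings are
expansive. B\"erd\"ellima, Lauster and Luke \cite{BLL} developed a calculus of
$\alpha$-firmly nonexpansive mappings on $p$-uniformly convex spaces. In their framework
the proximal mapping of a convex function has this property only up to a \emph{violation},
and they asked whether compositions and averages of such mappings converge when metric
subregularity is assumed. Lauster and Luke \cite{LL} obtained local results of this kind
in CAT($\kappa$) spaces. Lytchak and Petrunin \cite{LP} showed that cyclic projections
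without a common fixed point can fail to converge in a Hadamard space.

Behind the question of \cite{BLL} lies a more general one. There are two standard ways to
show that a minimizing sequence converges. The first is Fej\'er monotonicity, which is
lost when the norm is not Euclidean, when the metric changes freely from step to step, or
when coordinates are updated one at a time. The second is an error bound, such as metric
subregularity \cite{LT,BLL} or the Kurdyka--{\L}ojasiewicz (KL) inequality
\cite{ABS,BST}. Smooth convex functions in the plane can violate the KL inequality
\cite{BDLM}, and Bolte and Pauwels \cite{BP} have built convex functions on which several
classical methods fail to converge. What can be said when both tools are missing?

The closest earlier work is on \emph{self-contracted} curves and sequences, which approach
each of their later points monotonically. Manselli and Pucci \cite{MP} bounded the length
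of Euclidean steepest descent curves by means of the mean width of convex hulls. The
theory was extended to Euclidean proximal and proximal gradient sequences in
\cite{DDDL,BD}, to Riemannian manifolds in \cite{DDDR}, to self-contracted curves in
arbitrary norms in \cite{ST}, and to a small relaxation of self-contractedness in
\cite{DDD}. These results start from a monotonicity of distances, exact or approximate,
which the algorithms treated here need not have.

Our main contribution is a finite length theorem that assumes no monotonicity of distances
(Theorem \ref{t:main}). It requires only that each step be at most a constant multiple of
the shortest step achieving the same function value, and the constant may be arbitrarily
large. We take from \cite{MP} the idea of integrating support functions. The new
ingredient is an induction on the dimension of the set of normal vectors.

Convergence survives in these spaces, but stability does not. We show that, among smooth
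strongly convex norms in dimension at least three, only the Euclidean ones have unique
gradient flows for all convex functions (Theorem \ref{t:nonunique}). Uniqueness for such
doubly nonlinear equations is a long-standing question; see \cite{CV} and
\cite[Chapter 4]{AGS} for background. It fails for elementary reasons if the norm is not
strictly convex, and Ohta and Sturm \cite{OS} showed that contraction estimates fail for
smooth non-Euclidean norms. We know of no earlier example of nonuniqueness for a smooth
strongly convex norm.

Section \ref{s:notation} introduces descent sequences (Definition \ref{d:descent}).
Section \ref{s:nested} contains the geometric core, Lemma \ref{l:key} and Proposition
\ref{t:nested}. Convergence is proved in Section \ref{s:discrete}, and continuous time is
treated in Section \ref{s:continuous}. Section \ref{s:examples} gives applications. There
the question of \cite{BLL} is answered for smooth strongly convex norms: positively for
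averages and twofold compositions (Corollary \ref{t:splitting}), and negatively for general
compositions (Proposition \ref{t:cyclic}).

\section{Notation and Foundations}\label{s:notation}
Throughout, $(G,d)$ is either a finite-dimensional real normed space $(X,\|\cdot\|)$ or a
\emph{manifold}, by which we mean a complete, connected, smooth Riemannian or reversible
Finsler manifold (with strongly convex norms). Geodesics are line segments in the first
case and constant speed minimizing geodesics in the second. We write $|\cdot|$ and $\dist$
for a Euclidean norm and the corresponding distance.

Functions $f:G\to(-\infty,+\infty]$ are proper and lower semicontinuous (lsc). Such a
function is convex if it is convex along geodesics, and quasiconvex if each sublevel set
$[f\le\alpha]$ contains the geodesics between its points. The slope of $f$ at a point of
its domain is $|\partial f|(x):=\limsup_{y\to x}(f(x)-f(y))_+/d(x,y)$. For convex $f$,
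\begin{equation}\label{e:slope}
f(x)-f(y)\le|\partial f|(x)\,d(x,y)\qquad\forall y\in G,
\end{equation}
and in a normed space the slope is the least dual norm of a subgradient. For $p>1$ and
$\lambda>0$ the proximal mapping, possibly set-valued, is
\[
\prox^p_{f,\lambda}(x):=\argmin_{y\in G}\Big\{f(y)+\frac{d(x,y)^p}{p\lambda^{p-1}}\Big\}.
\]

We call $\|\cdot\|$ a \emph{Minkowski norm} if $\psi:=\frac12\|\cdot\|^2$ is $C^\infty$
with positive definite Hessian away from the origin. Then $\psi$ is strongly convex, the
duality mapping $J:=D\psi$ is Lipschitz, and $X$ is $2$-uniformly convex in the sense of
\cite{BLL}.

\subsection{Descent Sequences}
\begin{mydef}\label{d:descent}
Let $(x_k)_{k\ge0}$ be a sequence in $G$ with steps $\ell_k:=d(x_k,x_{k+1})$. It is a
\emph{descent sequence} for $f$ with constant $C\ge1$ if $f(x_k)$ is nonincreasing and
\begin{equation}\label{e:descent}
\ell_k\le C\,d\big(x_k,[f\le f(x_{k+1})]\big)+\tfrac12\ell_{k-1}\qquad\forall k\ge1.
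\end{equation}
It has \emph{finite length} if $\sum_k\ell_k<\infty$.
\end{mydef}

\begin{proposition}\label{t:sources}
\begin{enumerate}[(i)]
\item If $x_{k+1}\in\prox^p_{f,\lambda_k}(x_k)$, then $f(x_{k+1})\le f(x_k)$ and
$\ell_k=d(x_k,[f\le f(x_{k+1})])$.
\item Let $f$ be convex and $f(x_0)<\infty$. Suppose that, for some $a,b>0$,
\begin{equation}\label{e:ABS}
f(x_{k+1})+a\ell_k^2\le f(x_k)\quad\text{and}\quad|\partial f|(x_{k+1})\le b\ell_k
\qquad\forall k\ge0.
\end{equation}
Then $(x_k)$ is a descent sequence with constant $\max\{1,b/(2a)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i). Comparison with $y=x_k$ gives the inequality. A point of the sublevel set that is
closer to $x_k$ than $x_{k+1}$ would give a smaller value in the proximal problem.

(ii). Let $d_k$ be the distance in \eqref{e:descent}. By \eqref{e:slope},
$a\ell_k^2\le f(x_k)-f(x_{k+1})\le b\ell_{k-1}d_k$. The inequality of arithmetic and
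geometric means gives $\ell_k\le\frac b{2a}d_k+\frac12\ell_{k-1}$.
\end{proof}
The inequalities \eqref{e:ABS} are the sufficient decrease and relative error conditions
of \cite{ABS}.

\section{Properties of Paths in Nested Convex Sets}\label{s:nested}
\subsection{Paths and Half-Spaces}
In the next lemma, the $k$th step of a path introduces the half-space
$\{y\mid\ip{\nu_k}{y-x_k}\ge a_k\}$, which cuts off $x_k$ to depth $a_k$. Condition
\eqref{e:future} says that later points almost respect this cut. The lemma says that, if
the total depth is a definite fraction of the length, then a single cut is violated at some
earlier point by a definite fraction of the length.

\begin{lemma}\label{l:key}
For all $n\in\mathbb N$ and $\epsilon,\beta>0$ there is $\delta\in(0,1]$ with the following
property. Let $0=t_0\le\dots\le t_N=\Lambda$. For $0\le k<N$ let $x_k,\nu_k\in\Rbb^n$ and
$a_k\in\Rbb$ satisfy
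\[
|x_j-x_k|\le|t_j-t_k|,\qquad|\nu_k|\le\beta,\qquad0\le a_k\le t_{k+1}-t_k,
\]
and
\begin{align}
\ip{\nu_k}{x_j-x_k}&\ge a_k-\delta(t_j-t_k)&&\text{for }k<j<N,\label{e:future}\\
\ip{\nu_k}{x_j-x_k}&\ge a_k-\delta\Lambda&&\text{for }j\le k<N.\label{e:past}
\end{align}
Then $\sum_ka_k\le\epsilon\Lambda$.
\end{lemma}
\begin{proof}
We assume that the $\nu_k$ lie in an affine subspace $A$ of dimension $m$, and find a
suitable $\delta=\delta(m,\epsilon,\beta)$ by induction on $m$.

If $m=0$, all $\nu_k$ are equal. Add \eqref{e:future} for $j=k+1$, $k\le N-2$, to
\eqref{e:past} for $j=0$, $k=N-1$. The left sides cancel and leave
$\sum a_k\le2\delta\Lambda$.

Let $m\ge1$, put $\sigma:=\delta(m-1,\epsilon/2,\beta+1)$, and let $\delta\le\sigma/2$.
Call a subset of $A$ \emph{flat} if it lies within distance $\sigma/2$ of a hyperplane of
$A$. In a set that is not flat one can choose $m+1$ points, each at distance more than
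$\sigma/2$ from the affine hull of its predecessors. The convex hull of such a set
therefore has $m$-dimensional volume at least $v:=(\sigma/2)^m/m!$.

\emph{Blocks.} Working from left to right, divide the indices into blocks
$\{a,\dots,b-1\}$, each as long as possible subject to $\{\nu_a,\dots,\nu_{b-1}\}$ being
flat. The length of the block is $\ell:=t_b-t_a$. Call the block \emph{bad} if the sum of
its $a_k$ exceeds $\epsilon\ell/2$. That sum is always at most $\ell$, so it suffices to
show that the bad blocks have total length at most $\epsilon\Lambda/2$.

In a bad block, replace each $\nu_k$ by its orthogonal projection onto the nearby
hyperplane. The new vectors have norm at most $\beta+1$ and satisfy \eqref{e:future} with
$\sigma$ in place of $\delta$. By the induction hypothesis they violate \eqref{e:past} with
$\sigma\ell$ in place of $\delta\Lambda$. Returning to the original vectors, we find
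$i\le k$ in the block with
\begin{equation}\label{e:witness}
a_k+\ip{\nu_k}{x_k-x_i}>\sigma\ell/2.
\end{equation}
By \eqref{e:past}, this gives $\ell\le2\delta\Lambda/\sigma$. We use this bound for the
last block if it is bad. For every other bad block, $b<N$ and
$Q:=\co\{\nu_a,\dots,\nu_b\}$ has volume at least $v$.

\emph{A potential.} Put $c_j:=\ip{\nu_j}{x_j}+a_j+\delta t_j$ and
$P:=\co\{\nu_0,\dots,\nu_{N-1}\}$. For $0\le q\le N$ and $u\in P$ define
\[
H_q(u):=\max\Big\{\sum_{j<q}\lambda_jc_j+\sum_{j\ge q}\lambda_j(c_j-2\delta\Lambda)
\;\Big|\;\lambda_j\ge0,\ \sum_j\lambda_j=1,\ \sum_j\lambda_j\nu_j=u\Big\}.
\]
These functions are concave, and $H_0\le H_1\le\dots\le H_N=H_0+2\delta\Lambda$. Using
\eqref{e:future} for the terms with $j<i$ and \eqref{e:past} for the others, we obtain
\begin{equation}\label{e:majorant}
H_i(u)\le\ip{u}{x_i}+\delta t_i\qquad\forall u\in P,\ \forall i<N.
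\end{equation}

\emph{Each bad block raises the potential.} Take a bad block with $b<N$, and $i,k$ as in
\eqref{e:witness}. The function
\[
g(u):=H_{b+1}(u)-\ip{u}{x_i}-\delta t_i
\]
is concave, and $g\le H_{b+1}-H_i\le H_{b+1}-H_a$ by \eqref{e:majorant}. For $a\le j\le b$
we have $H_{b+1}(\nu_j)\ge c_j$, so
\[
g(\nu_j)\ge a_j+\ip{\nu_j}{x_j-x_i}+\delta(t_j-t_i).
\]
Hence $g\ge-(\beta+1)\ell$ on $Q$, while $g(\nu_k)\ge\sigma\ell/2$. With
$s:=\sigma/(4\beta+8)$, concavity gives $g\ge\sigma\ell/4$ on $(1-s)\nu_k+sQ$. Integration
with respect to volume in $A$ yields
\[
\int_P(H_{b+1}-H_a)\ge s^mv\sigma\ell/4.
\]
Each increment $H_{q+1}-H_q$ occurs for at most two blocks, and $P$ has volume at most
$(2\beta)^m$. These integrals therefore sum to at most $4\delta\Lambda(2\beta)^m$. The
total length of the bad blocks is thus at most
\[
\Big(\frac2\sigma+\frac{16(2\beta)^m}{s^mv\sigma}\Big)\delta\Lambda .
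\]
The factor in parentheses does not depend on $\delta$, so a small choice of $\delta$
completes the induction.
\end{proof}

\subsection{Nested Sets}
To cover manifolds we allow the sets to be slightly curved. We call $K\subset\Rbb^n$
\emph{$\delta$-convex on $U$} if
\[
\dist\big(y+s(y'-y),K\big)\le\delta s|y'-y|\qquad\forall y,y'\in K\cap U,\ \forall s\in[0,1].
\]

\begin{proposition}\label{t:nested}
For all $n\in\mathbb N$ and $C\ge1$ there are $\delta,M>0$ with the following property. Let
$K_1\supset\dots\supset K_N$ be closed subsets of $\Rbb^n$, let $z\in K_N$, let
$x_0\in\Rbb^n$, and let $x_k\in K_k$ for $1\le k\le N$. Suppose that the sets are
$\delta$-convex on the closed ball $U$ about $z$ of radius $2\max_k|x_k-z|$, and that for
some $\rho\ge0$
\begin{equation}\label{e:summed}
\Lambda_b:=\sum_{k<b}|x_{k+1}-x_k|\le C\sum_{k<b}\dist(x_k,K_{k+1})+\rho
\qquad\forall b\le N.
\end{equation}
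Then $\Lambda_N\le M(|x_0-z|+\rho)$.
\end{proposition}
\begin{proof}
Let $\delta_0$ be given by Lemma \ref{l:key} for $\epsilon=1/(2C)$ and $\beta=1$. Put
$\sigma:=\delta_0/4$ and $\delta:=\delta_0/8$. We may assume $\rho>0$. Since $z$ belongs to
every $K_k$, all nearest points to the $x_j$ in these sets lie in $U$. We first claim that
\begin{equation}\label{e:claim}
\Lambda_b>2\rho\quad\Longrightarrow\quad
\exists\, i<b:\ \dist(x_i,K_b)>\delta_0\Lambda_b/2.
\end{equation}

Let $a_k:=\dist(x_k,K_{k+1})$ be attained at $y_k$. Put $\nu_k:=(y_k-x_k)/a_k$, or
$\nu_k:=0$ if $a_k=0$. For $y\in K_{k+1}\cap U$, $\delta$-convexity gives
$|y_k+s(y-y_k)-x_k|\ge a_k-\delta s|y-y_k|$. If $a_k>0$, differentiation at $s=0$ shows that
$\ip{\nu_k}{y-y_k}\ge-\delta|y-y_k|$. Since $|y-y_k|\le2|y-x_k|$, in all cases
\begin{equation}\label{e:normal}
\ip{\nu_k}{y-x_k}\ge a_k-2\delta|y-x_k|\qquad\forall y\in K_{k+1}\cap U.
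\end{equation}
With $t_k:=\Lambda_k$, this gives \eqref{e:future} with constant $\delta_0$. Suppose that
the conclusion of \eqref{e:claim} fails. For $j\le k<b$ let $y$ be a nearest point to $x_j$
in $K_b$. Then $|y-x_j|\le\delta_0\Lambda_b/2$ and $|y-x_k|\le2\Lambda_b$, so
\eqref{e:normal} gives $\ip{\nu_k}{x_j-x_k}\ge a_k-\delta_0\Lambda_b$. Lemma \ref{l:key}
and \eqref{e:summed} now yield $\Lambda_b\le\Lambda_b/2+\rho$. This proves \eqref{e:claim}.

Next we bound the distance from $z$. Put
\[
R_m:=4(|x_0-z|+\rho)\sigma^{-m},\qquad q:=\lfloor(1+4/\sigma)^n\rfloor,
\]
and suppose that $|x_k-z|\ge R_q$ for some $k$. For $0\le m\le q$ let $b_m$ be the first
index with $|x_{b_m}-z|\ge R_m$. Then $\Lambda_{b_m}\ge3R_m/4>2\rho$, and \eqref{e:claim}
provides $i_m<b_m$ with
\[
\sigma R_m<\dist(x_{i_m},K_{b_m})\le|x_{i_m}-z|<R_m.
\]
Write $x_{i_m}=z+r_mu_m$ with $r_m>0$ and $|u_m|=1$. If $m<m'$, then $r_{m'}>R_m$, so
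$i_{m'}\ge b_m$ and $x_{i_{m'}}\in K_{b_m}$. By $\delta$-convexity, applied to $z$ and
$x_{i_{m'}}$, the point $z+r_mu_{m'}$ is within $\delta r_m$ of $K_{b_m}$. It follows that
$|u_m-u_{m'}|>\sigma-\delta=\sigma/2$. By comparison of volumes, there are at most
$(1+4/\sigma)^n<q+1$ unit vectors with this separation, a contradiction.

Thus $|x_k-z|<R_q$ for all $k$. Now \eqref{e:claim} with $b=N$ gives
$\Lambda_N\le\max\{2\rho,2R_q/\delta_0\}$.
\end{proof}

\section{Convergence of Descent Sequences}
\subsection{Convergence - No Error Bound}\label{s:discrete}
\begin{thm}[descent sequences have finite length]\label{t:main}
Let $f$ be quasiconvex and let $(x_k)$ be a descent sequence for $f$ with constant $C$.
Put $S:=[f\le\inf_kf(x_k)]$, a set which contains every minimizer of $f$.
\begin{enumerate}[(i)]
\item If $G$ is a normed space of dimension $n$ and $S\ne\emptyset$, then
\[
\sum_{j\ge k}\ell_j\le M\big(d(x_k,S)+\ell_{k-1}\big)\qquad\forall k\ge1,
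\]
where $M$ depends only on $n$ and $C$.
\item If $G$ is a manifold and $(x_k)$ is bounded, then $(x_k)$ has finite length.
\end{enumerate}
In both cases the sequence converges to a point of $S$.
\end{thm}
\begin{proof}
The sets $K_j:=[f\le f(x_j)]$ are closed, convex and nested. Summing \eqref{e:descent}
gives
\begin{equation}\label{e:sumdescent}
\sum_{j=k}^{b-1}\ell_j\le2C\sum_{j=k}^{b-1}d(x_j,K_{j+1})+\ell_{k-1}\qquad\forall b>k\ge1.
\end{equation}

(i). By John's theorem there is a Euclidean norm with
$|\cdot|\le\|\cdot\|\le\sqrt n|\cdot|$. Apply Proposition \ref{t:nested} to
$x_k,\dots,x_N$, with constant $2C\sqrt n$, with $\rho=\ell_{k-1}$, and with any $z\in S$.
Then let $N\to\infty$.

(ii). Closed bounded sets are compact, and every cluster point of $(x_k)$ lies in $S$ by
lower semicontinuity. Hence $d(x_k,S)\to0$, and \eqref{e:descent} gives $\ell_k\to0$. Fix a
cluster point $z$. Use a chart to identify a compact neighborhood $W$ of $z$ with a
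Euclidean ball about $z$ on which $d$ and the Euclidean distance agree up to a factor $L$.
Let $\delta,M$ be given by Proposition \ref{t:nested} for the constant $2CL^2$.

A geodesic $c:[0,1]\to G$ between points $y,y'$ close to $z$ stays in $W$. The geodesic
equation gives $|c''|=O(|c'|^2)=O(|y'-y|^2)$, and so
$|c(s)-y-s(y'-y)|=O(s|y'-y|^2)$. Consequently, for some $r>0$, all the sets $K_j\cap W$ are
$\delta$-convex on the Euclidean ball $B(z,4r)\subset W$.

Choose $k$ such that $|x_k-z|+M(|x_k-z|+L\ell_{k-1})<r$, and so large that, for $j\ge k$,
$x_j\in B(z,r)$ implies $x_{j+1}\in B(z,2r)$. Suppose that $x_k,\dots,x_{N-1}\in B(z,r)$.
By \eqref{e:sumdescent}, Proposition \ref{t:nested} applies to $x_k,\dots,x_N$ and the sets
$K_j\cap W$, with $\rho=L\ell_{k-1}$. The Euclidean length of this path is therefore at
most $M(|x_k-z|+L\ell_{k-1})$, and in particular $x_N\in B(z,r)$. By induction the bound
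holds for all $N$.
\end{proof}

\begin{corollary}[convex functions need no KL inequality]\label{t:ABS}
Let $f$ be convex and attain its minimum, and let $(x_k)$ satisfy \eqref{e:ABS} with
$f(x_0)<\infty$. If $G$ is a manifold, assume that $(x_k)$ is bounded. Then $(x_k)$ has
finite length and converges to a minimizer of $f$.
\end{corollary}
\begin{proof}
Proposition \ref{t:sources}(ii) and Theorem \ref{t:main} give finite length. For each $y$,
\eqref{e:slope} gives $f(x_{k+1})\le f(y)+b\ell_kd(x_{k+1},y)$. The last term tends to
zero, and $f$ is lsc.
\end{proof}

\begin{corollary}[the $p$-proximal point algorithm]\label{t:PPA}
Let $f$ be convex and attain its minimum, and let $x_{k+1}\in\prox^p_{f,\lambda_k}(x_k)$
with $\sum\lambda_k=\infty$. If $G$ is a manifold, assume that $(x_k)$ is bounded. Then
$(x_k)$ has finite length and converges to a minimizer $x^*$. In a normed space,
\begin{equation}\label{e:PPA}
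\|x_k-x^*\|\le\sum_{j\ge k}\ell_j\le M\,d(x_k,\argmin f)\qquad\forall k\ge0,
\end{equation}
where $M$ depends only on the dimension.
\end{corollary}
\begin{proof}
By Proposition \ref{t:sources}(i), $x_k,x_k,x_{k+1},x_{k+2},\dots$ is a descent sequence
with constant $1$ whose first step is zero. Theorem \ref{t:main} gives finite length and
\eqref{e:PPA}. Optimality of $x_{k+1}$ and the triangle inequality give
$|\partial f|(x_{k+1})\le(\ell_k/\lambda_k)^{p-1}$. This tends to zero along a subsequence,
because $\sum\ell_k<\infty=\sum\lambda_k$. By \eqref{e:slope} the limit is a minimizer.
\end{proof}

\begin{remark}
By \eqref{e:PPA}, $\|x_k-z\|\le(M+1)\|x_0-z\|$ for every minimizer $z$ and every $k$. Thus
the violations of \cite{BLL} do not accumulate at fixed points. Moreover, any rate for
$d(x_k,\argmin f)$, summable or not, is also a rate for $\|x_k-x^*\|$. The restriction to
finite dimensions is needed, since proximal sequences in Hilbert space can fail to converge
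in norm \cite{G}.
\end{remark}

\subsection{Continuous Time - Convergence without Uniqueness}\label{s:continuous}
Let $f:X\to\Rbb$ be convex. A \emph{gradient curve} of $f$ is a locally absolutely
continuous curve $x$ such that, for almost every $t$, some $\xi\in\partial f(x(t))$
satisfies $-\ip{\xi}{x'(t)}=\|x'(t)\|^2=\|\xi\|_*^2$. If $\psi$ is differentiable, this
reads $-J(x'(t))\in\partial f(x(t))$. The $2$-proximal point algorithm is the implicit
Euler scheme for this inclusion.

\begin{corollary}
If $f$ attains its minimum, every gradient curve has length at most
$M\,d(x(0),\argmin f)$, where $M$ depends only on $\dim X$.
\end{corollary}
\begin{proof}
The chain rule gives $(f\circ x)'=-\|x'\|^2$ almost everywhere. By \eqref{e:slope}, for
almost every $s$ with $x'(s)\ne0$ and all small $h>0$,
\[
\|x(s+h)-x(s)\|\le2\,d\big(x(s),[f\le f(x(s+h))]\big).
\]
Fix an interval $[0,t]$ and $\rho>0$. By Vitali's covering theorem, finitely many disjoint
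intervals $[s,s+h]$ of this kind, with $h\le\rho$, carry all but $\rho$ of the length.
Complete them to a partition of $[0,t]$ of mesh at most $\rho$. The sampled points satisfy
\eqref{e:summed} with $C=2\sqrt{\dim X}$ in the norm given by John's theorem. Apply
Proposition \ref{t:nested} and let $\rho\to0$.
\end{proof}

For a Euclidean norm, gradient curves are determined by their starting points, because
$\partial f$ is monotone. For a Minkowski norm the same is true when $f\in C^{1,1}$, by the
Picard--Lindel\"of theorem. Both statements are sharp.

\begin{thm}[uniqueness characterizes Euclidean norms]\label{t:nonunique}
Let $\dim X\ge3$. Suppose that $X$ has a non-Euclidean Minkowski norm, or that
$X=\ell_p^n$ with $1<p<\infty$, $p\ne2$. For every $\alpha\in(0,1)$ there is a convex
$f\in C^{1,\alpha}(X)$ with two $C^1$ gradient curves on an interval $[0,t_0]$ that agree
at $t=0$ and at no later time.
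\end{thm}

We construct the two curves first and interpolate $f$ afterwards. Their velocities run
rapidly around small loops, and each loop increases the distance between the curves
slightly. We use two published results.
\begin{enumerate}[(A)]
\item (Matsumoto and H\=oj\=o \cite{MH}.) Consider a Minkowski norm in dimension at least
three. Suppose that, for every unit vector $e$, the restriction of $D^3\psi(e)$ to
$\ker J(e)$ has zero trace-free part with respect to $D^2\psi(e)$. Then the norm is a
Randers norm, that is, a Euclidean norm plus a linear form. Since our norms are symmetric,
it is Euclidean.
\item (Azagra, Le Gruyer and Mudarra \cite{ALM}.) Let $E\subset\Rbb^n$, $F:E\to\Rbb$ and
$\xi:E\to\Rbb^n$. Suppose that for some $c>0$ and all $x,y\in E$,
\[
F(y)-F(x)-\ip{\xi(x)}{y-x}\ge c|\xi(x)-\xi(y)|^{1+1/\alpha}.
\]
Then there is a convex $f\in C^{1,\alpha}(\Rbb^n)$ with $f=F$ and $Df=\xi$ on $E$.
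\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:nonunique}]
\emph{Step 1: a loop.} We claim that there are a three-dimensional subspace $Y$ and a unit
vector $e\in Y$ with two properties. First, $J|_Y$ is smooth near $e$, and
$g_v:=D^2(\psi|_Y)(v)$ is positive definite there. Second, with
$\Gamma_v:=D^3(\psi|_Y)(v)$, the restriction of $\Gamma_e$ to the plane
$Z:=Y\cap\ker J(e)$ has nonzero trace-free part.

For a Minkowski norm, choose $Y$ on which the parallelogram law fails and use (A). For
$\ell_p^n$, take the first three coordinates and $e$ proportional to $(1,1,1)$. On
$Z=\{y_1+y_2+y_3=0\}$ the quadratic and cubic Taylor terms of $\psi$ are positive multiples
of $\sum y_i^2$ and $(p-2)\sum y_i^3$. The cubic term is nonzero and trace-free.

By homogeneity, $g_{\lambda v}=g_v$ for $\lambda>0$, and $J(v)=g_v(v,\cdot)$ on $Y$.
Taylor's formula for $\psi$ gives, for unit vectors $u,\tilde u\in Y$ near $e$,
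\begin{equation}\label{e:bregman}
1-\ip{J(u)}{\tilde u}=O(\|u-\tilde u\|^2).
\end{equation}

Identify $(Z,g_e)$ with the Euclidean plane. Put $E_1(\varphi):=(\cos\varphi,\sin\varphi)$,
$E_2:=E_1'$ and $q:=\Gamma_e(E_1,E_2,E_2)$. This is a trigonometric polynomial with
frequencies $1$ and $3$. The sum $q+\Gamma_e(E_1,E_1,E_1)$ is a trace of $\Gamma_e$, so it
is linear in $E_1$. The frequency $3$ part of $\Gamma_e(E_1,E_1,E_1)$ is the trace-free
part. Hence the frequency $3$ part $q_3$ of $q$ is nonzero. Fix $\epsilon>0$ with
$\epsilon|q_3|\le\frac12$. The function $(1+\epsilon q_3)E_1$ has mean zero, so it is the
derivative of a periodic curve $\omega$ in $Z$. This derivative never vanishes, and the
periodic function
\[
\Theta:=\Gamma_e(\omega',E_2,E_2)=(1+\epsilon q_3)q
\]
has positive mean, which we denote by $2\kappa$.

\emph{Step 2: the curves.} Fix $\gamma\ge4$ with $\gamma/(\gamma+4)\ge\alpha$, and put
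$h:=\gamma/(\gamma+2)\ge2/3$. Below, $t_0$ is sufficiently small, and $K$ is a constant
that may increase from line to line. For $0<t\le t_0$ define
\[
\varphi(t):=-\frac{t^{-\gamma-1}}{\gamma+1},\qquad
u(t):=\frac{e+t^\gamma\omega(\varphi(t))}{\|e+t^\gamma\omega(\varphi(t))\|},\qquad
v(t):=(1-t)u(t),\qquad x(t):=\int_0^tv .
\]
Then
\[
u=e+O(t^\gamma),\qquad u'=t^{-2}\big(\omega'(\varphi(t))+O(t^\gamma)\big).
\]
With $u(0):=e$, the function $u$ is $h$-H\"older. To see this for $s<t$, use the first
estimate if $t-s\ge t^{\gamma+2}$ and the second otherwise.

Let $\nu(t)\in Y$ be a smooth choice of $g_u$-unit vector that is $g_u$-orthogonal to $u$
and $u'$. Then $\nu=\pm E_2(\varphi(t))+O(t^\gamma)$, and the first three derivatives of
$u$ and $\nu$ are $O(t^{-K})$. Let $r>0$ be a solution of
\[
r'/r=\tfrac12\Gamma_u(u',\nu,\nu)-1=\tfrac12t^{-2}\Theta(\varphi(t))+O(1).
\]
We have $t^{-2}=t^\gamma\varphi'(t)$, and $\Theta-2\kappa$ has a bounded primitive.
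Integration by parts therefore gives
\[
\log r(t)=-\kappa/t+O(1).
\]
Put $w:=r\nu$ and $w(0):=0$. Then $w,w',w''=O(t^{-K}e^{-\kappa/t})$, and
\begin{equation}\label{e:identities}
\ip{J(v)}{w}=0,\qquad\ip{J(v)}{w'}=0,\qquad g_v(w',w)=-r^2.
\end{equation}
The first identity holds by the choice of $\nu$. The second follows by differentiating the
first, since $g_v(v',w)=0$. The third follows from the equation for $r$ and from
$2g_u(\nu',\nu)+\Gamma_u(u',\nu,\nu)=0$.

For $\sigma,\tau\in\{-1,0,1\}$ define
\begin{gather*}
x_\sigma:=x+\sigma w,\qquad v_\sigma:=x_\sigma',\qquad
F_\sigma(t):=-\int_0^t\|v_\sigma\|^2,\\
D_{\sigma,\tau}(s,t):=F_\tau(t)-F_\sigma(s)+\ip{J(v_\sigma(s))}{x_\tau(t)-x_\sigma(s)}.
\end{gather*}
The curves $x_1$ and $x_{-1}$ are $C^1$, and $x_1(t)=x_{-1}(t)$ only for $t=0$. To apply
(B) we need lower bounds for $D_{\sigma,\tau}$.

\emph{Step 3: points on the same curve.} The speed $\rho_\sigma:=\|v_\sigma\|$ satisfies
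$\rho_\sigma\ge\frac12$ and $\rho_\sigma'\le-\frac12$, and the direction
$v_\sigma/\rho_\sigma$ is $h$-H\"older. By \eqref{e:bregman},
\[
D_{\sigma,\sigma}(s,t)=\int_s^t\rho_\sigma(\theta)
\big[\rho_\sigma(s)-\rho_\sigma(\theta)+O(|\theta-s|^{2h})\big]\,d\theta .
\]
Since $2h>1$, it follows that
\begin{equation}\label{e:same}
D_{\sigma,\sigma}(s,t)\ge(t-s)^2/16\qquad\forall s,t\in[0,t_0].
\end{equation}

\emph{Step 4: points on different curves.} Let $\sigma=\pm1$, $m:=\max\{s,t\}>0$ and
$R:=e^{-\kappa/m}$. We claim that, for a constant $c>0$,
\begin{equation}\label{e:opposite}
D_{\sigma,-\sigma}(s,t)\ge c\,(|t-s|+R)^2.
\end{equation}
The bounds on $w$ and $w'$ give $D_{\sigma,-\sigma}=D_{0,0}+O(m^{-K}R)$. Together with
\eqref{e:same}, this proves the claim if $|t-s|\ge R^{1/3}$.

Otherwise $r$ is comparable to $R$ between $s$ and $t$. By \eqref{e:identities},
\[
\|v_{\pm1}\|^2=\|v\|^2+g_v(w',w')+O(\|w'\|^3),
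\]
and the quadratic term is the same for both signs. Taylor's formula therefore gives
\begin{align*}
F_{-\sigma}(t)-F_\sigma(s)&=F_0(t)-F_0(s)+O\big(m^{-K}R^2(|t-s|+R)\big),\\
J(v_\sigma(s))|_Y&=J(v(s))|_Y+\sigma g_{v(s)}(w'(s),\cdot)+O(m^{-K}R^2),\\
x_{-\sigma}(t)-x_\sigma(s)&=x(t)-x(s)-2\sigma w(s)-\sigma(t-s)w'(s)+O\big(m^{-K}R(t-s)^2\big),\\
x(t)-x(s)&=(t-s)v(s)+O\big(m^{-K}(t-s)^2\big).
\end{align*}
Insert the first three expansions into $D_{\sigma,-\sigma}$, and use the fourth in the term
$g_{v(s)}(w'(s),x(t)-x(s))$. By \eqref{e:identities},
\[
D_{\sigma,-\sigma}(s,t)=D_{0,0}(s,t)+2r(s)^2+O\big(m^{-K}(|t-s|+R)^3\big).
\]
Since $m^{-K}R^{1/3}\to0$ as $m\to0$, this proves \eqref{e:opposite}.

\emph{Step 5: interpolation.} The difference $J(v_\sigma(s))-J(v_\tau(t))$ is $O(|t-s|^h)$
if $\sigma=\tau$. If $\sigma=-\tau$, it is $O(|t-s|^h+m^{-K}R)=O((|t-s|+R)^h)$. Since
$2/h\le1+1/\alpha$, estimates \eqref{e:same} and \eqref{e:opposite} give, with a new $c>0$,
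\[
D_{\sigma,\tau}(s,t)\ge c\,\|J(v_\sigma(s))-J(v_\tau(t))\|_*^{1+1/\alpha}
\qquad(\sigma,\tau=\pm1).
\]
The same two estimates show that distinct parameters give distinct points, apart from the
common starting point, because $D_{\sigma,\tau}(s,t)+D_{\tau,\sigma}(t,s)=0$ whenever
$x_\sigma(s)=x_\tau(t)$. Now (B) provides a convex $f\in C^{1,\alpha}(X)$ with
$f(x_\sigma(t))=F_\sigma(t)$ and $Df(x_\sigma(t))=-J(x_\sigma'(t))$ for $\sigma=\pm1$.
\end{proof}

\section{Examples}\label{s:examples}
\subsection{Proximal Splitting}
In this subsection $X$ has a Minkowski norm and $p=2$. Let $f_1,\dots,f_m$ be convex and
put $T_i:=\prox^2_{f_i,\lambda_i}$. These mappings are single-valued and Lipschitz, because
$J$ is strongly monotone and Lipschitz. As in \cite{BLL}, their average with weights
$\omega_i>0$ is the mapping $x\mapsto\argmin_y\sum_i\omega_i\|y-T_ix\|^2$. The $f_i$ need
not have a common minimizer.

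\begin{corollary}[averages and twofold compositions converge]\label{t:splitting}
Let $T$ be $T_2\circ T_1$ or an average of $T_1,\dots,T_m$, and let $\Fix T\ne\emptyset$.
Then every sequence $x_{k+1}=Tx_k$ has finite length and converges to a fixed point. If
$d(x,\Fix T)\le\kappa\|x-Tx\|$ near the limit, the convergence is $R$-linear.
\end{corollary}
\begin{proof}
In the two cases define, respectively, the convex functions
\[
F(x,y):=\lambda_2f_2(x)+\lambda_1f_1(y)+\psi(x-y),\qquad
F(x,y):=\sum_i\omega_i\big(\lambda_if_i(y^i)+\psi(x-y^i)\big).
\]
The iteration is $y_{k+1}=\argmin F(x_k,\cdot)$, $x_{k+1}=\argmin F(\cdot,y_{k+1})$. The
coupling is differentiable, so fixed points of $T$ are exactly the $x$-components of
minimizers of $F$. Both subproblems are uniformly strongly convex, which gives the first
condition in \eqref{e:ABS} for the pairs $(x_k,y_k)$, $k\ge1$. Since $J$ is Lipschitz, $F$
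has a subgradient at $(x_{k+1},y_{k+1})$ with $x$-component zero and $y$-component
$O(\|x_{k+1}-x_k\|)$. This is the second condition, so Corollary \ref{t:ABS} applies.

The rate follows as in \cite{LT}. Let $\ell_k$ be the steps of the sequence of pairs, and
put $e_k:=F(x_k,y_k)-\min F$. The error bound and the Lipschitz continuity of the $T_i$
show that $(x_{k+1},y_{k+1})$ is within $O(\ell_k)$ of $\argmin F$. By \eqref{e:slope} and
\eqref{e:ABS}, $e_{k+1}=O(\ell_k^2)=O(e_k-e_{k+1})$. Hence $e_k$ and $\ell_k$ decay
geometrically.
\end{proof}

\subsection{Variable Metrics and Coordinate Descent}
Consider a convex function
\[
f(x)=g(x^1,\dots,x^m)+\sum_{i=1}^mh_i(x^i)
\]
that attains its minimum, where the $h_i$ are convex. A \emph{sweep} updates each block
$x^i$ once, in any order. Let $x_k$ be the point reached after $k$ sweeps.

\begin{corollary}\label{t:coordinate}
In each of the following cases $(x_k)$ has finite length and converges to a minimizer.
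\begin{enumerate}[(i)]
\item The blocks are Euclidean spaces, $\nabla g$ is $L$-Lipschitz, and the update at the
current point $x$ is
\[
x^i\leftarrow\argmin_y\big\{h_i(y)+\ip{\nabla_ig(x)}{y}+\tfrac12\ip{A(y-x^i)}{y-x^i}\big\}.
\]
The symmetric matrix $A$ may be chosen anew at every update, subject only to
$(\frac L2+a)\Id\preceq A\preceq\beta\Id$ for fixed $a,\beta>0$.
\item The blocks are complete Riemannian manifolds, $g$ is $C^2$, the sequence is bounded,
and each update applies the $2$-proximal mapping of $f$ as a function of $x^i$, with
parameter in a fixed compact subset of $(0,\infty)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We check \eqref{e:ABS} for sweeps starting in the domain of $f$, where we may assume that
$x_0$ lies.

(i). By optimality and the descent lemma, an update by $\Delta^i$ lowers $f$ by at least
$\ip{A\Delta^i}{\Delta^i}-\frac L2|\Delta^i|^2\ge a|\Delta^i|^2$. The vectors
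$\nabla_ig(x_{k+1})-\nabla_ig(x)-A\Delta^i$, where $x$ is the point at which block $i$ was
updated, form a subgradient of $f$ at $x_{k+1}$. Its norm is at most
$(L\sqrt m+\beta)\ell_k$.

(ii). Sufficient decrease follows from the definition of the proximal mapping. Just after
block $i$ is updated, the slope of $f$ in that block is $O(\ell_k)$. The rest of the sweep
changes the partial differential of $g$ in $x^i$ by $O(\ell_k)$, since the points stay in a
compact set. As $f-g$ is separable, $|\partial f|(x_{k+1})=O(\ell_k)$.
\end{proof}

For $m=1$, part (i) is variable metric forward-backward splitting. Convergence of its
iterates was known under a summability condition on the changes of the metric \cite{CoVu}.
For $m>1$ it is the cyclic block proximal gradient method. For this method, rates for the
function values are in \cite{BT}, and convergence of the iterates under the KL inequality
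is in \cite{BST}. There is no conflict with the counterexamples of \cite{BP} for exact line
search and exact block minimization, since those methods do not guarantee sufficient
decrease.

\subsection{Cyclic Projections in Normed Spaces}
The metric projector $P_H$ onto a closed convex set $H$ is the $p$-proximal mapping of its
indicator function. Corollary \ref{t:splitting} does not extend to compositions of
arbitrary length, even for projectors with a common fixed point.

\begin{proposition}[metric subregularity does not suffice]\label{t:cyclic}
Let $X$ be strictly convex and non-Euclidean, with $\dim X\ge3$. There are hyperplanes
$H_1,\dots,H_m$ through the origin such that $T:=P_{H_m}\cdots P_{H_1}$ is linear and has
spectral radius greater than one. In particular, $d(x,\Fix T)\le\kappa\|x-Tx\|$ on $X$ for
some $\kappa$, but every orbit starting outside a proper subspace is unbounded.
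\end{proposition}
\begin{proof}
For a unit functional $\xi$, let $v_\xi$ be the unique unit vector with $\xi(v_\xi)=1$. It
depends continuously on $\xi$, every unit vector arises in this way, and
$P_{\ker\xi}\,x=x-\xi(x)v_\xi$. Let $\mathcal S$ be the semigroup generated by these
projectors and $\Id$. A nonzero invariant subspace contains $v_\xi$ whenever $\xi$ does not
vanish on it. Such $\xi$ are dense, so the subspace is $X$.

Thus the algebra spanned by $\mathcal S$ acts irreducibly, and is simple by Wedderburn's
theorem. The kernel of the form $(A,B)\mapsto\tr AB$ on this algebra is an ideal not
containing $\Id$, so the form is nondegenerate. Suppose that every element of $\mathcal S$
has spectral radius at most one. Then $|\tr AB|\le\dim X$ for $A,B\in\mathcal S$. Letting
$B$ run over a basis of the algebra chosen from $\mathcal S$ shows that $\mathcal S$ is
bounded.

In the norm $x\mapsto\sup_{A\in\mathcal S}\|Ax\|$, each $P_{\ker\xi}$ has operator norm
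one. A space of dimension at least three in which every hyperplane is the range of a linear
projection of norm one is Euclidean \cite{J}. So the new norm is Euclidean, and the
$P_{\ker\xi}$ are orthogonal projections for it. Every supporting hyperplane of the original
unit ball is then orthogonal to the radius at its point of contact. This forces that ball to
be round, a contradiction.

The error bound holds for every linear mapping on $X$, and the points with bounded orbit
form a proper subspace.
\end{proof}

\section{Open Problems}
The constant in Theorem \ref{t:main} that comes out of the proof is enormous, and its true
growth with the dimension is unknown to us. Our argument also uses charts in which short
geodesics are almost straight. Does Corollary \ref{t:PPA} hold in every complete doubling
$p$-uniformly convex metric space?

Corollary \ref{t:splitting} relies on joint convexity of the squared distance. It therefore
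says nothing about averages and compositions of proximal mappings without common fixed points
in positive curvature. That part of the question of \cite{BLL} is not settled here. Finally,
Proposition \ref{t:cyclic} gives no bound on the number of mappings. Do three proximal
mappings suffice for divergence in every non-Euclidean Minkowski space of dimension at least
three?

\begin{thebibliography}{99}\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces
and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{ABS} H.~Attouch, J.~Bolte, and B.~F. Svaiter. Convergence of descent methods for
semi-algebraic and tame problems. \emph{Math. Program.}, 137:91--129, 2013.
\bibitem{ALM} D.~Azagra, E.~Le~Gruyer, and C.~Mudarra. Explicit formulas for $C^{1,1}$ and
$C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces.
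\emph{J. Funct. Anal.}, 274:3003--3032, 2018.
\bibitem{BT} A.~Beck and L.~Tetruashvili. On the convergence of block coordinate descent
type methods. \emph{SIAM J. Optim.}, 23:2037--2060, 2013.
\bibitem{BLL} A.~B\"erd\"ellima, F.~Lauster, and D.~R. Luke. $\alpha$-Firmly nonexpansive
operators on metric spaces. arXiv preprint, April 2021.
\bibitem{BD} A.~B\"ohm and A.~Daniilidis. Ubiquitous algorithms in convex optimization
generate self-contracted sequences. \emph{J. Convex Anal.}, 29:119--128, 2022.
\bibitem{BDLM} J.~Bolte, A.~Daniilidis, O.~Ley, and L.~Mazet. Characterizations of
{\L}ojasiewicz inequalities: subgradient flows, talweg, convexity. \emph{Trans. Amer. Math.
Soc.}, 362:3319--3363, 2010.
\bibitem{BP} J.~Bolte and E.~Pauwels. Curiosities and counterexamples in smooth convex
optimization. \emph{Math. Program.}, 195:553--603, 2022.
\bibitem{BST} J.~Bolte, S.~Sabach, and M.~Teboulle. Proximal alternating linearized
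minimization for nonconvex and nonsmooth problems. \emph{Math. Program.}, 146:459--494, 2014.
\bibitem{CV} P.~Colli and A.~Visintin. On a class of doubly nonlinear evolution equations.
\emph{Comm. Partial Differential Equations}, 15:737--756, 1990.
\bibitem{CoVu} P.~L. Combettes and B.~C. V\~u. Variable metric forward-backward splitting
with applications to monotone inclusions in duality. \emph{Optimization}, 63:1289--1318, 2014.
\bibitem{DDDL} A.~Daniilidis, G.~David, E.~Durand-Cartagena, and A.~Lemenant.
Rectifiability of self-contracted curves in the Euclidean space and applications.
\emph{J. Geom. Anal.}, 25:1211--1239, 2015.
\bibitem{DDD} A.~Daniilidis, R.~Deville, and E.~Durand-Cartagena. Metric and geometric
relaxations of self-contracted curves. \emph{J. Optim. Theory Appl.}, 182:81--109, 2019.
\bibitem{DDDR} A.~Daniilidis, R.~Deville, E.~Durand-Cartagena, and L.~Rifford.
Self-contracted curves in Riemannian manifolds. \emph{J. Math. Anal. Appl.},
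457:1333--1352, 2018.
\bibitem{G} O.~G\"uler. On the convergence of the proximal point algorithm for convex
minimization. \emph{SIAM J. Control Optim.}, 29:403--419, 1991.
\bibitem{J} R.~C. James. Inner products in normed linear spaces. \emph{Bull. Amer. Math.
Soc.}, 53:559--564, 1947.
\bibitem{LL} F.~Lauster and D.~R. Luke. Convergence of proximal splitting algorithms in
CAT($\kappa$) spaces and beyond. \emph{Fixed Point Theory Algorithms Sci. Eng.}, Paper
No.~13, 2021.
\bibitem{LT} Z.-Q. Luo and P.~Tseng. Error bounds and convergence analysis of feasible
descent methods: a general approach. \emph{Ann. Oper. Res.}, 46:157--178, 1993.
\bibitem{LP} A.~Lytchak and A.~Petrunin. Cyclic projections in Hadamard spaces.
arXiv:2104.09026, 2021.
\bibitem{MP} P.~Manselli and C.~Pucci. Maximum length of steepest descent curves for
quasi-convex functions. \emph{Geom. Dedicata}, 38:211--227, 1991.
\bibitem{MH} M.~Matsumoto and S.~H\=oj\=o. A conclusive theorem on C-reducible Finsler
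spaces. \emph{Tensor (N.S.)}, 32:225--230, 1978.
\bibitem{OS} S.~Ohta and K.-T. Sturm. Non-contraction of heat flow on Minkowski spaces.
\emph{Arch. Ration. Mech. Anal.}, 204:917--944, 2012.
\bibitem{ST} E.~Stepanov and Y.~Teplitskaya. Self-contracted curves have finite length.
\emph{J. Lond. Math. Soc.}, 96:455--481, 2017.
\end{thebibliography}
\end{document}
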